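\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ex}[thm]{Example}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\tg}{\widetilde{\mathfrak{g}}}
\newcommand{\tih}{\widetilde{\mathfrak{h}}}
\newcommand{\li}{\mathrm{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}

\title[Non-Levi branching rules and Littelmann paths]{A classification of non-Levi branching rules in terms of Littelmann paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
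\subjclass[2020]{17B10 (primary), 05E10, 20G05 (secondary)}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Schumann and Torres, the restriction from $\mathfrak{sl}(2n,\C)$ to $\mathfrak{sp}(2n,\C)$ is computed by the Littelmann paths of Young tableaux whose restriction is dominant. We determine all reductive subalgebras of a simple Lie algebra, not contained in a proper Levi subalgebra, for which a path model built from columns gives such a rule. They are the pairs $\mathfrak{sp}(2n)\subset\mathfrak{sl}(2n)$, $\mathfrak{so}(2n-1)\subset\mathfrak{so}(2n)$ and $G_2\subset\mathfrak{so}(7)$, that is, those in which the subgroup is transitive on a flag variety. In the symplectic case we also extend the rule to an open family of path models.
\end{abstract}

\section*{Introduction}

Let $\g$ be a complex semisimple Lie algebra and $\tg$ a subalgebra which is reductive in $\g$. A branching rule describes how each simple $\g$-module $\li(\lambda)$ decomposes over $\tg$. Littelmann's path model suggests a rule that makes sense for every pair: restrict all paths, and keep those that stay dominant. In this paper we determine when this rule is correct for path models of tableau type.

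Choose Cartan subalgebras $\tih\subset\h$ and dominant chambers for both algebras. Throughout, the choice is assumed to be \emph{compatible} in the sense of \cite{BS}: the closed dominant chambers in $\h_\R$ and in $\tih_\R$ meet in a set with non-empty interior in $\tih_\R$. Every pair admits such a choice. The usual choices for Levi subalgebras, diagonals and foldings are compatible.

A dominant path $\pi^+$ with endpoint $\lambda$ generates, under the root operators, a set of paths $\PP(\pi^+)$ which is a model for $\li(\lambda)$. We call a path $\eta$ \emph{res-dominant} if its restriction $\res(\eta)$ to $\tih$ lies in the dominant chamber of $\tg$. Following \cite{ST}, we say that $\pi^+$ is \emph{adapted} if
\[
\li(\lambda)|_{\tg}\;\cong\bigoplus_{\eta\in\PP(\pi^+)\text{ res-dominant}}\widetilde{\li}(\res\eta(1)).
\]
Littelmann \cite{L1,L2} found adapted paths for Levi subalgebras and for the diagonal in $\g\times\g$. Naito and Sagaki \cite{NS} conjectured that the paths given by semistandard tableaux are adapted to $\mathfrak{sp}(2n)\subset\mathfrak{sl}(2n)$. Schumann and Torres \cite{ST} proved this. Other proofs are due to Naito, Suzuki and Watanabe \cite{NSW} and to Muniz \cite{Mu}, and related bijections are studied in \cite{KT,Az}. All these works concern one pair and one path model. Problems 2 and 4 of \cite{ST} ask for other models and other pairs.

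The path of a tableau is the concatenation of the paths of its columns, and this construction is available in every type. A \emph{column model} for $\g$ consists of a total order on the fundamental weights and, for each $i$, an arbitrary dominant path $\gamma_i$ ending at $\omega_i$. For $\lambda=\sum a_i\omega_i$, let $\pi^+_\lambda$ be the concatenation, in the given order, of $a_i$ copies of each $\gamma_i$. The model is \emph{adapted} if every $\pi_\lambda^+$ is. Our main result is the following.

\begin{thm}\label{main}
Let $\g$ be simple, and let $\tg$ be a proper reductive subalgebra which lies in no proper Levi subalgebra. Let $\widetilde G\subset G$ be the corresponding connected groups. The following are equivalent.
\begin{enumerate}[(a)]
\item For some compatible choice there is an adapted column model.
\item For some compatible choice there are dominant paths $\gamma_i$ ending at $\omega_i$ whose powers $\gamma_i^{*m}$ are adapted for all $i$ and all $m\le4$.
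\item The group $\widetilde G$ is transitive on $G/P$ for some parabolic subgroup $P\ne G$.
\item Up to isomorphism, $\tg\subset\g$ is one of the pairs
\[
\mathfrak{sp}(2n)\subset\mathfrak{sl}(2n)\ (n\ge2),\qquad
\mathfrak{so}(2n-1)\subset\mathfrak{so}(2n)\ (n\ge4),\qquad
G_2\subset\mathfrak{so}(7).
\]
\end{enumerate}
\end{thm}

The equivalence of (c) and (d) is a theorem of Onishchik \cite{On}, which we use as it stands. It follows from Theorem \ref{main} that the Naito--Sagaki rule extends to the involutions of $D_n$, but not to $A_{2n}$, to triality, or to $F_4\subset E_6$. The theorem also settles the case of maximal subalgebras.

\begin{cor}\label{maximal}
A maximal proper reductive subalgebra of a semisimple Lie algebra has an adapted column model if and only if it is a Levi subalgebra or, after common simple ideals are removed, a diagonal or one of the pairs in (d).
\end{cor}

For the symplectic pair we can replace the path of \cite{ST} by a whole family. We write paths for $\mathfrak{sl}(2n)$ in the coordinates $\eps_1,\dots,\eps_{2n}$, of which only the differences matter.

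\begin{thm}\label{generic}
Consider a column model for $\mathfrak{sl}(2n)$ with the order $\omega_1,\dots,\omega_{2n-1}$. Suppose that each $\gamma_k=(x_1,\dots,x_{2n})$ satisfies the following conditions.
\begin{enumerate}[(i)]
\item For $a\le k<b$ the function $x_a-x_b$ is weakly increasing.
\item For each $a<k$ we have $x_a-x_{a+1}\ge x_{k+1}-x_{2n}$ at all times, with strict inequality at some time.
\end{enumerate}
Then the model is adapted to the folding $\mathfrak{sp}(2n)\subset\mathfrak{sl}(2n)$.
\end{thm}

These conditions hold for the tableau paths, and on an open set of two-step paths which comes arbitrarily close to the straight lines (Example \ref{open}). The straight lines themselves never give an adapted model for a pair as in Theorem \ref{main} (Corollary \ref{LS}).

To prove that (b) implies (d), we first observe that a path with two columns cannot leave the origin and return to it while remaining res-dominant. Applied to the adjoint representation, this forces the minimal nilpotent orbit of $\g$ to avoid the orthogonal complement of $\tg$. That property belongs to the theory of shared orbits of Brylinski and Kostant \cite{BK} and has been studied by Panyushev \cite{Pa}; we do not need their classifications. A short analysis of roots then leaves the pairs in (d) and two exceptional foldings, which we exclude by counting paths with two columns.

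In the other direction, the symplectic case rests on \cite{ST}, and we construct the models for the other two pairs. Their branching multiplicities were already known \cite{GW,McG,Go}; what is new is their expression by res-dominant paths. Our negative results concern this kind of rule only. For instance, Fei \cite{Fei} has obtained polyhedral rules for $G_2\subset\mathfrak{so}(8)$ and $F_4\subset E_6$.

We do not classify the pairs that admit adapted paths of arbitrary form. This and two further questions are discussed in the last section.

\section{Paths and columns}

We number the simple roots $\alpha_j$ as in Bourbaki, and denote by $s_j\in W$ the simple reflections. We write $\nu\preceq\nu'$ if $\nu'-\nu$ is a non-negative combination of simple roots. Paths are piecewise linear with rational turning points, start at $0$, end at an integral weight $\wt(\eta)=\eta(1)$, and are taken up to reparametrisation. The straight path to $\nu$ is $\pi_\nu$.

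\begin{fact}[\cite{L2}]\label{f1}
Let $\pi^+$ be a dominant path. The crystal $\PP(\pi^+)$ depends, up to a unique isomorphism, only on $\wt(\pi^+)$, and $\pi^+$ is its only dominant path. For $\eta\in\PP(\pi^+)$ put $g_j(t)=\langle\eta(t),\alpha_j^\vee\rangle$. The largest $k$ with $e_j^k\eta\neq0$ is $-\min g_j$. Whenever $f_j\eta$ is defined,
\begin{equation}\label{f}
(f_j\eta)(t)=\eta(t)-\min\bigl(1,\ \min_{s\ge t}g_j(s)-\min g_j\bigr)\,\alpha_j .
\end{equation}
Concatenation of such paths realises the tensor product of crystals.
\end{fact}

Let $\gamma$ be a dominant path ending at $\omega$. By Fact \ref{f1}, each $y\in\PP(\gamma)$ corresponds to a Lakshmibai--Seshadri path in $\PP(\pi_\omega)$. The successive directions $\nu_1\prec\dots\prec\nu_r$ of that path lie in $W\omega$. We call them the \emph{LS-directions} of $y$, and put $\iota(y)=\nu_1$ and $\kappa(y)=\nu_r$. The weight of $y$ is a convex combination of its LS-directions, with positive coefficients. We call $y$ \emph{extremal} if $r=1$. An extremal element is determined by its weight.

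Let $\delta_1,\dots,\delta_m$ be dominant paths. A concatenation $y_1*\dots*y_m$ with $y_k\in\PP(\delta_k)$ is \emph{standard} if it belongs to $\PP(\delta_1*\dots*\delta_m)$. The $y_k$ are its \emph{columns}.

\begin{fact}[{\cite[Theorem 10.1]{L3}}]\label{f2}
List the LS-directions of $y_1,\dots,y_m$ in order. The concatenation is standard if and only if one can write each LS-direction of each $y_k$ as $w\cdot\wt(\delta_k)$ in such a way that the resulting sequence of elements $w\in W$ decreases weakly in the Bruhat order.
\end{fact}

We call these elements $w$ \emph{lifts}. In particular, if $y*y'\in\PP(\gamma*\gamma)$, then
\begin{equation}\label{chain}
\wt(y)\preceq\kappa(y)\preceq\iota(y')\preceq\wt(y').
\end{equation}

\begin{ex}\label{ssyt}
For $\mathfrak{sl}(2n)$ take $\gamma_k=\pi_{\eps_1}*\dots*\pi_{\eps_k}$ and the order $\omega_1,\dots,\omega_{2n-1}$. The standard concatenations are the semistandard tableaux, read by columns from right to left. The main theorem of \cite{ST} states that this model is adapted to the folding $\mathfrak{sp}(2n)\subset\mathfrak{sl}(2n)$.
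\end{ex}

\begin{lem}\label{elementary}
Let $\gamma$ be a dominant path ending at $\omega$.
\begin{enumerate}[(1)]
\item Let $\delta$ be a dominant path and $J=\{j:\langle\wt(\delta),\alpha_j^\vee\rangle=0\}$. If $\delta*y\in\PP(\delta*\gamma)$, then $y$ is obtained from $\gamma$ by operators $f_j$ with $j\in J$.
\item Suppose that $\omega$ is minuscule, and that $\langle\gamma(t),\alpha^\vee\rangle$ is weakly increasing for every root $\alpha$ with $\langle\omega,\alpha^\vee\rangle=1$. Then the element of $\PP(\gamma)$ of weight $w\omega$ is the path $w\gamma$, where $w$ is the shortest representative.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $\delta*y$ as a product of operators $f_j$ applied to $\delta*\gamma$. Each of them acts on the second factor. As long as only indices in $J$ have occurred, the second factor is killed by $e_j$ for all $j\notin J$, so such an $f_j$ would act on the first factor.

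(2) Use induction on the length of $w$. If $\langle w\omega,\alpha_j^\vee\rangle=1$, then $\langle w\gamma(t),\alpha_j^\vee\rangle$ increases weakly from $0$ to $1$. By \eqref{f}, the operator $f_j$ acts on $w\gamma$ as $s_j$.
\end{proof}

\section{Paths with two columns}

In this section $\tg$ is semisimple. By compatibility we can fix $h\in\tih_\R$ which is dominant for both algebras and satisfies $\nu(h)\neq0$ for every integral weight $\nu$ with $\res\nu\ne0$. The positive root vectors of $\tg$ have positive eigenvalues for $h$, so they lie in the nilradical of the Borel subalgebra of $\g$. Hence dominant paths are res-dominant. Moreover $\mu(h)\ge0$ for every dominant weight $\mu$ of $\tg$.

We shall also use that $\bigoplus_m\li(m\omega)$ is an integral domain under the Cartan product. In particular, a product of highest weight vectors for $\tg$ is again a non-zero highest weight vector.

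\begin{lem}\label{two}
Let $\gamma$ be a dominant path ending at $\omega$, and suppose that $\gamma$ and $\gamma*\gamma$ are adapted.
\begin{enumerate}[(1)]
\item If $\li(2\omega)^{\tg}\ne0$, then $\li(\omega)^{\tg}\neq0$, and some element of $W\omega$ restricts to zero.
\item If $\li(\omega)$ is simple as a $\tg$-module, then $\widetilde G$ is transitive on the $G$-orbit of the highest weight line in $\mathbb{P}(\li(\omega))$.
\end{enumerate}
\end{lem}

\begin{proof}
The first column of a res-dominant path is itself res-dominant.

(1) Let $y*y'\in\PP(\gamma*\gamma)$ be res-dominant with restricted weight zero. Then \eqref{chain} gives
\[
0\le\wt(y)(h)\le\kappa(y)(h)\le\wt(y')(h)=-\wt(y)(h).
\]
Thus $\wt(y)$ and $\kappa(y)$ restrict to zero. As $\gamma$ is adapted, $y$ accounts for a trivial summand of $\li(\omega)$.

(2) The only res-dominant path in $\PP(\gamma)$ is $\gamma$. By \eqref{chain}, the only one in $\PP(\gamma*\gamma)$ is then $\gamma*\gamma$. So $\li(2\omega)$ is simple over $\tg$, and the Cartan squares of $\li(\omega)$ for $\g$ and for $\tg$ coincide. By Kostant's theorem (see \cite{Li}), the orbit of the highest weight line consists of the lines $\C v$ with $v\otimes v$ in the Cartan square. Hence the orbits of $G$ and $\widetilde G$ coincide.
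\end{proof}

\begin{ex}
The module $\li(2\omega_1)$ of $\mathfrak{so}(2n+1)$ contains a vector invariant under $\mathfrak{so}(2n)$, but none of the weights $\pm\eps_i$ restricts to zero. So this pair has no adapted column model, although its branching is multiplicity free.
\end{ex}

\section{The minimal nilpotent orbit}

In this section and the next, $\g$ and $\tg$ are as in Theorem \ref{main}. The centraliser of $\tg$ in $\g$ is reductive in $\g$ and contains no non-zero semisimple element. It is therefore zero. In particular $\tg$ is semisimple.

Let $\theta$ be the highest root of $\g$ and $\mathcal O\subset\g$ the orbit of a highest root vector. It contains the root vectors $E_\delta$ of all long roots $\delta$, and its image $\mathbb P\mathcal O$ in $\mathbb P(\g)$ is closed. In the simply laced case all roots count as long. Let $p:\g\to\tg$ be the orthogonal projection for the Killing form of $\g$.

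\begin{prop}\label{orbit}
Suppose that $\li(2\theta)^{\tg}=0$. Then $p$ vanishes nowhere on $\mathcal O$. Every long root of $\g$ restricts to a root of $\tg$, and no root of $\g$ restricts to zero.
\end{prop}

\begin{proof}
The restrictions to $\mathcal O$ of the quadratic forms on $\g$ form the module $\li(2\theta)^*$. Hence the $\tg$-invariant form $q(x)=(p(x),p(x))$ vanishes on $\mathcal O$.

Suppose that $p$ has a zero on $\mathcal O$. The zeros give a closed $\widetilde G$-stable subset of $\mathbb P\mathcal O$. By Borel's fixed point theorem, there is a zero $x\in\mathcal O$ which is a highest weight vector for $\tg$. Its weight $\mu$ is non-zero, because the centraliser of $\tg$ is zero. Choose $z\in\g$ of $\tih$-weight $-\mu$ with $(z,x)=1$. Since $p(x)=0$, we have
\[
0=q\bigl(\exp(t\operatorname{ad}z)\,x\bigr)=t^2q([z,x])+O(t^3).
\]
On the other hand $p([z,x])\in\tih$, and $(k,p([z,x]))=([k,z],x)=-\mu(k)$ for all $k\in\tih$. So $p([z,x])$ is a non-zero element of $\tih_\R$, and $q([z,x])>0$. This is a contradiction.

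If $\delta$ is long, then $p(E_\delta)$ is a non-zero vector of weight $\res\delta$. It is orthogonal to $\tih$, so $\res\delta$ is a root of $\tg$.

Finally, suppose that $\res\xi=0$ for a root $\xi$. Choose a long root $\delta$ with $\langle\delta,\xi^\vee\rangle>0$. The rank one subgroup attached to $\xi$ centralises $\tih$, and the orbit of $\C E_\delta$ under this subgroup is a complete curve in $\mathbb P\mathcal O$. The map $p$ sends the span of the curve into a single root space of $\tg$. It is thus given by one linear form on that span, and so it vanishes at some point of the curve. This contradicts the first assertion.
\end{proof}

\begin{prop}\label{reduction}
Suppose that condition (b) of Theorem \ref{main} holds. Then either (d) holds, or the pair is one of the foldings $G_2\subset D_4$ and $F_4\subset E_6$. In the latter case $\tih$ and its chamber are those given by the diagram automorphism.
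\end{prop}

\begin{proof}
By Lemma \ref{two}(2) and Onishchik's theorem, (d) holds as soon as some fundamental module is simple over $\tg$. In type $A$ this is true of the natural module, since the centraliser of $\tg$ is zero.

In all other types $\theta$ is a fundamental weight, except that $\theta=2\omega_1$ in type $C_n$. So Lemma \ref{two}(1) applies to $\omega=\theta$. As $\li(\theta)^{\tg}=0$, we get $\li(2\theta)^{\tg}=0$, and Proposition \ref{orbit} applies.

\emph{Two root lengths.} The dominant short root $\theta_s$ is a fundamental weight, and none of its conjugates restricts to zero. By Lemma \ref{two}(1) and the Cartan product,
\begin{equation}\label{short}
\li(2\theta_s)^{\tg}=0\quad\text{and}\quad\li(\theta_s)^{\tg}=0 .
\end{equation}
In types $B_n$, $C_n$ and $G_2$ put $V=\li(\omega_1)$. Then $\operatorname{End}(V)\cong V\otimes V$ is the sum of one trivial module and of modules among $\g$, $\li(\theta_s)$ and $\li(2\theta_s)$. Hence $\operatorname{End}_{\tg}(V)=\C$, so $V$ is simple over $\tg$, and (d) holds.

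In type $F_4$, distinct long roots $\delta,\delta'$ have distinct restrictions. Indeed, if $(\delta,\delta')\ge0$ or $\delta'=-\delta$, then $\delta-\delta'$ is a multiple of a root, and so its restriction is non-zero. Otherwise $\delta+\delta'$ is a long root, which cannot restrict to twice a root. Thus $\tg$ has at least $24$ roots, and therefore has rank $4$. It contains all long root vectors, so it is of type $D_4$ or $B_4$. Both fix a non-zero vector in $\li(\theta_s)$, contrary to \eqref{short}.

\emph{Types $D$ and $E$.} Here positive roots restrict to positive roots. For a simple root $\beta$ of $\tg$, put $I_\beta=\{j:\res\alpha_j=\beta\}$. Every root that restricts to $\beta$ is simple, so the Chevalley generators of $\tg$ have the form
\[
\widetilde E_\beta=\sum_{j\in I_\beta}c_jE_{\alpha_j},\qquad
\widetilde E_{-\beta}=\sum_{j\in I_\beta}c'_jE_{-\alpha_j}.
\]
All coefficients are non-zero, because $p(E_{\pm\alpha_j})\ne0$. Two nodes of $I_\beta$ are never adjacent, since $2\beta$ is not a root. The classes $I_\beta$ cover the diagram, since $\tg$ lies in no proper Levi subalgebra. After conjugating by the maximal torus we may assume that all $c_j=1$. Then $\beta^\vee=\sum c'_j\alpha_j^\vee$, and $\alpha_j(\beta^\vee)=2$ gives $c_j'=1$.

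For $\beta'\neq\beta$, each node of $I_\beta$ now has exactly $-\langle\beta,\beta'^\vee\rangle$ neighbours in $I_{\beta'}$. So nodes in one class have the same valency, and the branch node is a class by itself. Following shortest paths to the branch node, we see that nodes in one class are at the same distance from it. If two nodes lie in one class, then so do their inner neighbours, and their outer neighbours are either both absent or in one class. Thus the classes are the orbits of a diagram automorphism, and $\tg$ is its fixed point algebra. This gives $B_{n-1}\subset D_n$, $G_2\subset D_4$ or $F_4\subset E_6$.
\end{proof}

\section{The exceptional foldings}

For the two remaining pairs, the simple roots of $\g$ restrict to simple roots of $\tg$. Hence \eqref{chain} has the following consequence:
\begin{equation}\label{equal}
\parbox{0.8\textwidth}{if $y*y'\in\PP(\gamma*\gamma)$ and $\res\wt(y)=\res\wt(y')$, then $y=y'$ and $y$ is extremal.}
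\end{equation}

\begin{prop}\label{exceptional}
Let $\omega=\omega_2$ for $G_2\subset D_4$, and let $\omega=\omega_4$ for $F_4\subset E_6$. There is no dominant path $\gamma$ ending at $\omega$ such that both $\gamma$ and $\gamma*\gamma$ are adapted.
\end{prop}

\begin{proof}
Suppose that $\gamma$ is such a path.

\emph{Triality.} We have $\li(\omega_2)=\tg\oplus\widetilde\li(\mu)^{\oplus2}$, where $\mu$ is the dominant short root. Let $v_1,v_2$ be independent highest weight vectors of weight $\mu$. The products $v_1^2,v_1v_2,v_2^2$ are independent, so $\widetilde\li(2\mu)$ occurs at least three times in $\li(2\omega_2)$.

Let $y*y'$ be res-dominant of restricted weight $2\mu$. By \eqref{chain} we have $\res\wt(y)\preceq\mu$, so $y$ is one of the two res-dominant columns of restricted weight $\mu$. By \eqref{equal} we get $y'=y$. There are thus at most two such paths, a contradiction.

\emph{The case $E_6$.} For $\nu=\omega_4-\sum n_j\alpha_j$, the restriction of $\nu$ is recorded by its \emph{depth} $(n_2,\,n_4,\,n_3+n_5,\,n_1+n_6)$. The module $\li(\omega_4)$ has dimension $2925$ and decomposes over $F_4$ as follows \cite{MP}.
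\[
\begin{array}{l|cccc}
\text{dimension}&1274&1053&273&52\\
\text{multiplicity}&1&1&2&1\\
\text{depth}&(0,0,0,0)&(0,1,1,0)&(1,2,2,1)&(1,3,4,2)
\end{array}
\]
The last two highest weights are $\mu=\res\omega_3$ and $\tilde\theta=\res\omega_2$. Denote the corresponding res-dominant columns by $y_1,y_2$ and by $z$. Cartan products show that $\li(2\omega_4)$ contains $\widetilde\li(2\mu)$ at least three times and $\widetilde\li(\mu+\tilde\theta)$ at least twice. By \eqref{chain}, the depth of a first column is, in each coordinate, at least the depth of the second.

Consider first the res-dominant paths $y*y'$ of restricted weight $2\mu$. Here $y\in\{y_1,y_2,z\}$. If $y=z$, then $y'$ has depth $(1,1,0,0)$, so it is the unique column of weight $\omega_4-\alpha_4-\alpha_2$. If $y=y_k$, then \eqref{equal} shows that $y'=y_k$ and that $y_k$ is extremal. As three paths are needed, both $y_1$ and $y_2$ are extremal.

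A weight of depth $(1,2,2,1)$ equals
\[
\tfrac12(\omega_3+\omega_5)-\tfrac a2(\alpha_3-\alpha_5)-\tfrac b2(\alpha_1-\alpha_6),
\]
with $a=n_3-n_5\in\{0,\pm2\}$ and $b=n_1-n_6=\pm1$. Its squared length is $3+a^2-ab+b^2$, while $|\omega_4|^2=6$. It can therefore be extremal only for $(a,b)=\pm(2,1)$. So the weights of $y_1$ and $y_2$ are
\begin{equation}\label{y12}
\omega_4-(\alpha_1+\alpha_2+2\alpha_3+2\alpha_4)\quad\text{and}\quad
\omega_4-(\alpha_6+\alpha_2+2\alpha_5+2\alpha_4).
\end{equation}

Next let $y*y'$ be res-dominant of restricted weight $\mu+\tilde\theta$. Comparing depths gives $y=z$, so $y'$ has restricted weight $\mu$. We claim that $y'$ is res-dominant on its own. The weight $\tilde\theta$ vanishes on all simple coroots of $F_4$ except $\alpha_2^\vee$. By Fact \ref{f1} it therefore suffices to show that $e_2y'=0$, and this can be checked on the Lakshmibai--Seshadri path.

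By \eqref{chain}, every LS-direction $\nu$ of $y'$ satisfies $\nu\succeq\wt(z)$, and so has $n_2\le1$. The average of $n_2$ is $1$, so $n_2=1$ throughout. Hence $\langle\nu,\alpha_2^\vee\rangle=n_4-2$ decreases weakly along the path. The $\alpha_2^\vee$-coordinate of the path is thus concave. It vanishes at both ends, so it is non-negative. This proves the claim.

It follows that $y'\in\{y_1,y_2\}$. As two paths are needed, both $z*y_1$ and $z*y_2$ are standard. By \eqref{chain}, the weight $\kappa(z)$ lies below both weights in \eqref{y12} and above $\wt(z)$, which has depth $(1,3,4,2)$. This forces
\[
\kappa(z)=\omega_4-(\alpha_1+\alpha_2+2\alpha_3+n\alpha_4+2\alpha_5+\alpha_6),\qquad n\in\{2,3\}.
\]
These are the weights $\omega_2+\alpha_4$ and $\omega_2$, of squared lengths $4$ and $2$. Neither lies in $W\omega_4$, a contradiction.
\end{proof}

\section{Adapted column models}

\subsection{The pair $\mathfrak{sp}(2n)\subset\mathfrak{sl}(2n)$}

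The simple coroots of $\tg$ are $\alpha_i^\vee+\alpha_{2n-i}^\vee$ for $i<n$, together with $\alpha_n^\vee$.

\begin{proof}[Proof of Theorem \ref{generic}]
The paths of Example \ref{ssyt} satisfy (i) and (ii). By Fact \ref{f1}, the standard concatenations are indexed by the same tableaux for every choice of the $\gamma_k$. In view of \cite{ST}, it suffices to show that the set of res-dominant tableaux is the same for all choices satisfying (i) and (ii).

Let $y_S\in\PP(\gamma_k)$ be the column with set of entries $S$. By (i) and Lemma \ref{elementary}(2), it has the coordinates $x_1,\dots,x_k$ in the positions of $S$, and $x_{k+1},\dots,x_{2n}$ in the other positions, each in this order. Put $g_j(t)=\langle y_S(t),\alpha_j^\vee\rangle$. Then $g_j(1)\in\{0,\pm1\}$ and $\min g_j=\min(0,g_j(1))$. Define
\[
d_i(S)=\lceil-\min(g_i+g_{2n-i})\rceil\quad(i<n),\qquad d_n(S)=-\min g_n .
\]
A tableau is res-dominant if and only if, for each of its columns $S$ and each $i$, the weight of the preceding columns takes a value at least $d_i(S)$ on the $i$-th simple coroot of $\tg$. So we have to show that $d_i(S)$ is independent of $\gamma_k$.

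This is clear for $i=n$. For $i<n$, the number $d_i(S)$ counts the entries $-1$ in the pair $(g_i(1),g_{2n-i}(1))$, unless this pair is $\pm(1,-1)$. In the remaining case $d_i(S)\in\{0,1\}$, and among the four positions
\[
i<i+1<2n-i<2n-i+1
\]
the set $S$ contains exactly the outer two or exactly the inner two. There are then indices $a<b\le k<a'<b'$ with
\[
g_i+g_{2n-i}=\pm\bigl((x_a-x_b)-(x_{a'}-x_{b'})\bigr),
\]
where the sign is $+$ in the outer case. By dominance, the bracket is at least $(x_a-x_{a+1})-(x_{k+1}-x_{2n})$. By (ii) it is non-negative, and positive at some time. So $d_i(S)=0$ in the outer case and $d_i(S)=1$ in the inner case.
\end{proof}

\begin{ex}\label{open}
Let $\gamma_k$ run straight from $0$ to a rational point $v$, and then straight to $\omega_k$. Conditions (i) and (ii) hold if
\[
v_1>\dots>v_{2n}>v_1-1\quad\text{and}\quad v_a-v_{a+1}>v_{k+1}-v_{2n}\ \text{ for all }a<k.
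\]
These inequalities define an open set. For small $t>0$ it contains the point $\frac12\omega_k+t\sum_{a<k}\omega_a+t^2\sum_{a>k}\omega_a$, so $\frac12\omega_k$ lies in its closure.
\end{ex}

\subsection{The pair $\mathfrak{so}(2n-1)\subset\mathfrak{so}(2n)$}

Here $\omega_n=\frac12(1,\dots,1)$ and $\omega_{n-1}=\omega_n-\eps_n$. Restriction forgets the last coordinate, and a path is res-dominant if $x_1\ge\dots\ge x_{n-1}\ge0$ along it. By the classical rule \cite[Section 8.1]{GW}, the module with highest weight $\lambda=(l_1,\dots,l_n)$ contains exactly once each $\widetilde\li(\mu)$ with
\[
l_1\ge\mu_1\ge l_2\ge\dots\ge l_{n-1}\ge\mu_{n-1}\ge|l_n|,\qquad\mu_i-l_i\in\mathbb Z,
\]
and it has no other summands.

\begin{prop}\label{D}
Take the order $\omega_n,\omega_1,\dots,\omega_{n-1}$. Let $\gamma_{n-1}$ and $\gamma_n$ be straight, and let $\gamma_k=\pi_{\omega_n}*\pi_{\omega_k-\omega_n}$ for $k\le n-2$. This column model is adapted.
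\end{prop}

\begin{proof}
All paths of the model consist of straight steps $\frac12(\pm1,\dots,\pm1)$. Let $\mathfrak l=\mathfrak{gl}(n)$ be the Levi subalgebra with simple roots $\alpha_1,\dots,\alpha_{n-1}$.

\emph{First step.} We show that $\pi_\lambda^+$ is the only path in $\PP(\pi^+_\lambda)$ which is both res-dominant and $\mathfrak l$-dominant. Given another such path, let $y\in\PP(\gamma_k)$ be its first non-dominant column. Let $\nu$ be the weight of the preceding columns, and $J=\{j:\langle\nu,\alpha_j^\vee\rangle=0\}$.

By Lemma \ref{elementary}(1), $y$ is obtained from $\gamma_k$ by operators $f_j$ with $j\in J$. In particular $k\in J$. Since the columns of shape $\omega_{n-1}$ come last, it follows that $n-1\in J$. The column $y$ is dominant for each $\alpha_j$ with $j\notin J$, and by assumption for each $\alpha_j$ with $j\in J\setminus\{n\}$. So it must fail to be dominant for $\alpha_n$, and $n\in J$. Thus the last two coordinates of $\nu$ vanish, and $y$ is res-dominant on its own.

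The first step of $y$ is then $\frac12(1,\dots,1,\pm1)$, so by parity it equals the first step of $\gamma_k$. For $k\ge n-1$ this means that $y=\gamma_k$. For $k\le n-2$ the first step raises the $\alpha_n^\vee$-coordinate to $1$, and the second step lowers it by at most $1$. In both cases $y$ is dominant, a contradiction.

\emph{Second step.} Let $\eta\in\PP(\pi^+_\lambda)$ be dominant for $\mathfrak{gl}(n-1)\subset\mathfrak l$, and let $\eta^+$ be the highest element of its $\mathfrak l$-component. If $t$ is the end of a step, then $\eta|_{[0,t]}$ lies in the $\mathfrak l$-component of $\eta^+|_{[0,t]}$. Littelmann's Levi rule and the interlacing rule for $\mathfrak{gl}(n-1)\subset\mathfrak{gl}(n)$ give
\begin{equation}\label{interlace}
x_{n-1}(\eta^+(t))\ge x_{n-1}(\eta(t))\ge x_n(\eta^+(t)).
\end{equation}
If $\eta$ is res-dominant, then so is $\eta^+$, and the first step gives $\eta^+=\pi^+_\lambda$.

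\emph{Third step.} The $\mathfrak l$-component of $\pi^+_\lambda$ is the crystal of semistandard tableaux of shape $(l_1-l_n,\dots,l_{n-1}-l_n)$ with entries at most $n$, read by columns from right to left. It has one $\mathfrak{gl}(n-1)$-dominant element $\eta_\mu$ for each $\mu$ with
\[
l_1\ge\mu_1\ge\dots\ge l_{n-1}\ge\mu_{n-1}\ge l_n,\qquad\mu_i-l_i\in\mathbb Z.
\]
Row $r$ of this tableau consists of $\mu_r-l_n$ entries $r$, followed by entries $n$.

Until the columns of shape $\omega_{n-1}$ begin, the last coordinate of $\pi^+_\lambda$ is non-negative. By \eqref{interlace}, so is the coordinate $x_{n-1}$ of $\eta_\mu$. The remaining columns are steps $\omega_n-\eps_{n-1}$, followed by $\mu_{n-1}-l_n$ steps $\omega_n-\eps_n$. On this part the minimum of $x_{n-1}$ is
\[
\mu_{n-1}-\tfrac12(\mu_{n-1}-l_n)=\tfrac12(\mu_{n-1}+l_n).
\]
So $\eta_\mu$ is res-dominant if and only if $\mu_{n-1}\ge-l_n$. This is the classical rule.
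\end{proof}

\subsection{The pair $G_2\subset\mathfrak{so}(7)$}

The simple roots of $G_2$ are $\beta=\res\alpha_1=\res\alpha_3$ and $\alpha=\res\alpha_2$. Their coroots are $\alpha_1^\vee+\alpha_3^\vee$ and $\alpha_2^\vee$. We write $[r,s]$ for the weight with values $r$ and $s$ on these coroots. Thus
\[
\res(x_1,x_2,x_3)=[x_1-x_2+2x_3,\ x_2-x_3].
\]
The short positive roots of $G_2$ are $[1,0]$, $[-1,1]$ and $\beta=[2,-1]$. For $\lambda=a_1\omega_1+a_2\omega_2+a_3\omega_3$ put
\[
\mu(k,m,b)=\res\lambda-k[1,0]-m[-1,1]-b[2,-1].
\]
The following form of the known branching rule \cite{McG,Go} is the one we need, and we include a proof.

\begin{lem}\label{G2rule}
The restriction of $\li(\lambda)$ is the sum of the modules $\widetilde\li(\mu(k,m,b))$ over all integers with
\begin{equation}\label{polytope}
0\le k\le a_3,\qquad0\le m\le a_2,\qquad0\le b\le\min(a_1,\ a_3-k+m).
\end{equation}
\end{lem}

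\begin{proof}
The subgroup $\widetilde W=\langle s_1s_3,s_2\rangle$ of $W$ acts on restricted weights as the Weyl group of $G_2$. Put $F[r,s]=\sum_{w\in\widetilde W}\sgn(w)e^{w[r,s]}$, where $\sgn$ is the sign character of $W$. Then $F$ is invariant under $s_\beta$, and $F[r,0]=0$.

The elements $1,s_1,s_1s_2,s_1s_2s_3$ represent $\widetilde W\backslash W$, since their inverses move the line $\ker(\res)=\R(-1,1,1)$ to four different lines. The Weyl denominator of $\g$ restricts to $\widetilde\Delta\Delta_s$. Here $\widetilde\Delta$ is the Weyl denominator of $G_2$, and $\Delta_s$ is its factor coming from the short roots. With $A=a_1+1$, $B=a_2+1$ and $C=a_3+1$, Weyl's formula reads
\begin{multline}\label{weyl}
\widetilde\Delta\Delta_s\operatorname{ch}\li(\lambda)|_{\tg}=F[A+C,B]-F[C-A,A+B]\\
+F[B+C-A,A]-F[B-A,A].
\end{multline}

Let $\chi(\mu)$ be the expression given by Weyl's formula for $G_2$, for an arbitrary integral weight $\mu$. Sum $\chi(\mu(k,m,b))$ over the box $0\le k<C$, $0\le m<B$, $0\le b<A$, and multiply by $\widetilde\Delta\Delta_s$. The factor $\Delta_s$ changes sign under $s_\beta$ and is fixed by $s_\alpha$. Summing the three geometric series, we therefore obtain the linear extension of $F$ applied to
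\[
e^{[A+C,B]}\bigl(1-e^{-A[2,-1]}\bigr)\bigl(1-e^{-B[-1,1]}\bigr)\bigl(1-e^{-C[1,0]}\bigr).
\]
Four of the eight terms are those of \eqref{weyl}. The other four are
\[
-F[A+B+C,0]+F[A+B,0]-F[A,B]+F[-A,A+B],
\]
and their sum is zero. So the sum over the box is the character of $\li(\lambda)|_{\tg}$.

Finally, fix $k$ and $m$ and put $D=a_3-k+m$. The first coordinate of $\mu(k,m,b)+[1,1]$ is $a_1+D+1-2b$. The involution $b\mapsto a_1+D+1-b$ of the range $D<b\le a_1$ therefore acts on these shifted weights as $s_\beta$, and the terms in this range cancel. The remaining weights are dominant.
\end{proof}

\begin{prop}\label{G2}
Take the order $\omega_3,\omega_2,\omega_1$. Let $\gamma_1$ and $\gamma_2$ be straight, and let $\gamma_3$ run straight from $0$ to $\frac12(1,1,0)$ and then straight to $\omega_3$. This column model is adapted.
\end{prop}

\begin{proof}
The spin weights with dominant restriction are $\omega_3$, $\frac12(-1,1,1)$ and $\frac12(1,-1,-1)$. The last two restrict to zero. Write $\gamma_3=(x_1,x_2,x_3)$, so that $x_1=x_2\ge x_3$. By Lemma \ref{elementary}(2), the columns with these two weights are
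\[
z=(-x_3,x_1,x_2)\quad\text{and}\quad(x_1,-x_3,-x_2).
\]
They restrict to $[x_2-x_3,0]$ and $[x_3-x_2,0]$, so only $z$ is res-dominant. A res-dominant path in $\PP(\pi^+_\lambda)$ therefore begins with $z^{*k}*\gamma_3^{*(a_3-k)}$ for some $0\le k\le a_3$.

We claim that all later directions lie in $S_3\omega_2$ or $S_3\omega_1$, where $S_3=\langle s_1,s_2\rangle$. If $k<a_3$, then their lifts lie in $S_3$, by Fact \ref{f2}. If $k=a_3$, then the restricted path is back at the origin, so the next direction has dominant restriction. If $a_2>0$, that direction is $\eps_1+\eps_2$ or $\eps_2+\eps_3$. All later lifts are then at most $s_1s_2s_1s_3$, and $s_3$ fixes $\omega_1$ and $\omega_2$. If $a_2=0$, that direction is $\eps_1$, and so are all later ones. This proves the claim.

Hence the later columns are straight paths. They appear in the following order, with the following restricted weights.
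\[
\begin{array}{ccc|ccc}
\eps_2+\eps_3&\eps_1+\eps_3&\eps_1+\eps_2&\eps_3&\eps_2&\eps_1\\
{}[1,0]&[3,-1]&[0,1]&[2,-1]&[-1,1]&[1,0]
\end{array}
\]
The column $\eps_1+\eps_3$ cannot occur, because the second coordinate is still zero at that point. For the same reason, $\eps_3$ could occur only after $\eps_1+\eps_2$, and Fact \ref{f2} forbids this. So the path is
\[
z^{*k}*\gamma_3^{*(a_3-k)}*\pi_{\eps_2+\eps_3}^{*m}*\pi_{\eps_1+\eps_2}^{*(a_2-m)}*\pi_{\eps_2}^{*b}*\pi_{\eps_1}^{*(a_1-b)}
\]
for some $0\le m\le a_2$ and $0\le b\le a_1$.

Conversely, every such path is standard: with $u=s_1s_2s_1$, take the lifts $s_1s_2s_3u$, $u$, $u$, $s_1$, $s_1$, $1$ for the six blocks. Its restricted weight is $\mu(k,m,b)$, and it is res-dominant if and only if $b\le a_3-k+m$. These are the conditions \eqref{polytope}.
\end{proof}

\begin{ex}
For $\lambda=\omega_1+\omega_3$ the res-dominant paths are $\gamma_3*\pi_{\eps_1}$, $\gamma_3*\pi_{\eps_2}$ and $z*\pi_{\eps_1}$. They end at $[2,0]$, $[0,1]$ and $[1,0]$, which gives the decomposition $48=27+14+7$.
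\end{ex}

\subsection{Proof of Theorem \ref{main} and its corollaries}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (a) implies (b). Propositions \ref{reduction} and \ref{exceptional} show that (b) implies (d). Theorem \ref{generic} and Propositions \ref{D} and \ref{G2} show that (d) implies (a). Finally, (c) and (d) are equivalent by \cite{On}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maximal}]
If $\tg$ projects onto every simple ideal of $\g$, then by maximality it is a diagonal in two of these ideals plus all the others. Otherwise it is a maximal reductive subalgebra of one ideal plus all the others. Common ideals may be removed, since res-dominance is tested on each factor separately.

For a diagonal, place the columns of one factor before those of the other, and apply Littelmann's tensor product rule \cite{L2}. For a Levi subalgebra, every column model is adapted. A maximal reductive subalgebra of a simple Lie algebra which is not a Levi subalgebra lies in no proper Levi subalgebra, so Theorem \ref{main} applies to it.
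\end{proof}

\begin{cor}\label{LS}
Let $\tg\subset\g$ be any pair satisfying the hypotheses of Theorem \ref{main}. Then some straight path $\pi_{m\omega_i}$ with $m\le4$ is not adapted.
\end{cor}

\begin{proof}
By Theorem \ref{main}, only the pairs in (d) need to be considered. Take the fundamental modules $\bigwedge^2\C^{2n}$, $\C^{2n}$ and the spin module, respectively. Each has a one-dimensional space of invariants, but at least two extremal weights which restrict to zero. The straight paths to these weights are all res-dominant.
\end{proof}

\section{Open Problems}

1. Which pairs admit an adapted path for every $\lambda$, if these paths need not come from a column model? We do not know whether the list in Theorem \ref{main} then becomes longer.

Among the foldings, only $G_2\subset D_4$ and $F_4\subset E_6$ are undecided. Indeed, for $\mathfrak{so}(2n+1)\subset\mathfrak{sl}(2n+1)$ no dominant path $\pi^+$ ending at $\omega_n$ is adapted. By \eqref{f} we have $f_n\pi^+=\pi^+-c\,\alpha_n$ with $0\le c(t)\le\langle\pi^+(t),\alpha_n^\vee\rangle$. The root $\alpha_n$ takes the value $1$ on $\alpha_n^\vee+\alpha_{n+1}^\vee$, and non-positive values on the other simple coroots of $\tg$. So both $\pi^+$ and $f_n\pi^+$ are res-dominant, whereas $\bigwedge^n\C^{2n+1}$ is simple over $\tg$.

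\medskip
2. What is the classification for subalgebras which lie in a proper Levi subalgebra, and for chambers which are not compatible? Compatibility enters our argument in an essential way in Lemma \ref{two}(1).

\medskip
3. For the three pairs of Theorem \ref{main}, describe all adapted column models. Theorem \ref{generic} gives a sufficient condition for one order of the columns.

\end{document}
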